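# Stationary solutions of the Navier–Stokes–Fourier system with non-monotone pressure in planar domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct stationary weak solutions of the compressible Navier–Stokes–Fourier system in a bounded planar domain for pressure laws that are not monotone in the density. The van der Waals fluid is covered at all temperatures. The total mass is prescribed, and the wall velocity, the heat source and the force per unit volume may be arbitrarily large. No capillarity is added. If a force proportional to the density also acts, the same conclusion holds except that two phases may be mixed where the fluid is at rest. The solution set is in general not weakly closed, and the proof rests on a rule that selects the density on each closed streamline.

## 1. Introduction

Consider a compressible, viscous and heat conducting fluid that fills a smooth bounded domain $\Omega\subset\mathbb R^2$. In a steady regime its density $\varrho$, velocity $u$ and temperature $\vartheta$ solve

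$$
\begin{aligned}
&\operatorname{div}(\varrho u)=0,\\
&\operatorname{div}(\varrho u\otimes u)+\nabla p(\varrho,\vartheta)=\operatorname{div}\mathbb S+F,\\
&\operatorname{div}\big((\tfrac12\varrho|u|^2+\varrho e+p)u\big)-\kappa\Delta\vartheta=\operatorname{div}(\mathbb Su)+F\cdot u+Q .
\end{aligned}\tag{1.1}
$$

Here $e$ is the internal energy, $Q$ is a heat source, $F=g+\varrho f$ is the external force, and

$$\mathbb S=\mu(\nabla u+\nabla u^{\mathsf T}-\operatorname{div}u\,\mathbb I)+\lambda\operatorname{div}u\,\mathbb I .$$

The wall is impermeable, moves tangentially and exchanges heat with the fluid. The total mass is given:

$$u=\bar u,\quad \kappa\partial_n\vartheta+L(\vartheta-\bar\vartheta)=0\ \text{ on }\partial\Omega,\qquad \int_\Omega\varrho=M. \tag{1.2}$$

Our aim is to solve (1.1)–(1.2) for fluids that can condense. The model case is the van der Waals equation of state

$$p=\frac{R\varrho\vartheta}{1-\varrho/\bar\varrho}-a_0\varrho^2,\qquad e=c_v\vartheta-a_0\varrho . \tag{1.3}$$

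Below the critical temperature, $p$ decreases in $\varrho$ on an interval. At still lower temperatures it takes negative values.

The large data theory of steady compressible flows began with Lions [16]; see [18] for later barotropic results and [17] for heat conducting fluids. Hard sphere pressures were treated in [7, 11]. Ciuperca, Feireisl, Jai and Petrov [8] solved the planar heat conducting problem for $p=\vartheta\pi(\varrho)$, with $\pi$ increasing and temperature dependent transport coefficients. Guo and Pokorný [15] obtained three-dimensional versions. These works all use monotonicity of the pressure to obtain compactness of the density, and [8, Section 9] points out that the method does not extend to non-monotone laws. Such laws can be handled in the time dependent problem [10, 4], where compactness is propagated from the initial data. Steady van der Waals states have been studied in one dimension, see [6]. We know of no large data existence theorem for the steady problem with non-monotone pressure in higher dimensions.

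Compactness does fail. Take a rigid rotation $u=\omega x^\perp$ of a disc, with constant temperature and radial density. The system reduces to $P'=\omega^2|x|\varrho$ and $P=p(\varrho,\vartheta)$. For small $\omega$, the liquid and vapour branches of $p^{-1}$ may alternate on arbitrarily thin annuli. Weak limits of these solutions in general violate the equation of state.

The present paper has the following features.

- The isotherms may have any number of decreasing parts, and the pressure may be negative. Monotonicity is replaced by analyticity in the density.
- For $f=0$ we obtain weak solutions in the usual sense, for all $g$, $Q\ge0$, $\bar u$, $\bar\vartheta$ and every admissible mass. For $f\ne0$, the equation of state holds outside $\{u=0,\ f\neq0\}$, and on that set the fluid is a static mixture of phases of equal pressure.
- The same holds for the barotropic system.

The main new ingredient is a selection rule. In the plane, almost every moving fluid particle travels along a closed streamline, on which its density is a periodic solution of

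$$\nu\dot\varrho=\varrho\,\big(G-p(\varrho,\vartheta)\big),\qquad \nu=\mu+\lambda .\tag{1.4}$$

The effective viscous flux $G$ is a compact quantity. Equation (1.4) may have several periodic solutions, which appear and disappear as the coefficients vary. We pick one by bisection, on a grid shifted by a Baire generic function of the stream function. For *every* flow in a suitable compact class, this choice is continuous on almost every streamline. A penalty in the pressure then drives the approximate densities to the selected values, and vanishes in the limit.

Several ideas are borrowed. The global bounds follow the Trudinger–Moser argument of [8]. The use of $G$ and of renormalization is due to Lions [16], and our regularization is of Brenner type [12]. Prescribing the density through the stream function goes back to Frolov [14] for incompressible flows, and the role of the Sard property in planar transport is explained in [1]. The selection rule is inspired by the theory of decomposable selections [2, 5], and the barrier argument by half-relaxed limits [3].

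The results are stated in Section 2. The approximate system of Section 3 has two levels:

- mass diffusion and a penalty in the pressure (parameter $\varepsilon$);
- a monotone modification of the pressure where the velocity is very small (parameter $\delta$).

Section 4 gives bounds that do not depend on the penalty. Section 5 constructs the selection rule and the penalty. The two limits are performed in Sections 6 and 7. Section 8 contains the barotropic case and final comments.

## 2. Main result

We write $a\lesssim b$ if $a\le cb$ with $c$ depending only on the data and on fixed exponents and cut-off functions. We set $a_\pm=\max\{\pm a,0\}$ and $\nabla^\perp=(-\partial_2,\partial_1)$. Integrals without a specified domain are taken over $\Omega$.

### 2.1 Constitutive equations, external forces

Let $0<M<\bar\varrho|\Omega|$ and $\varrho_M=M/|\Omega|$. The pressure, internal energy and entropy are

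$$p=\vartheta\pi(\varrho)+p_c(\varrho),\quad e=c_v\vartheta+\int_0^\varrho\frac{p_c(r)}{r^2}dr,\quad s=c_v\log\vartheta-\int_{\varrho_M}^\varrho\frac{\pi(r)}{r^2}dr ,\tag{2.1}$$

in agreement with Gibbs' relation. The functions $\pi$ and $p_c$ are real analytic on $[0,\bar\varrho)$. For some constant $A\ge1$,

$$\pi(0)=0,\quad \pi'>0\text{ on }[0,\bar\varrho),\quad \lim_{r\to\bar\varrho}\pi(r)=\infty,\qquad p_c(0)=p_c'(0)=0,\quad \sup|p_c'|<A .\tag{2.2}$$

This includes (1.3) and the Carnahan–Starling law with an attractive term. The coefficients $\mu,\kappa,c_v,L>0$ and $\lambda\ge0$ are constants. The data satisfy

$$
\begin{gathered}
f,g,Q\in L^\infty(\Omega),\quad Q\ge0,\qquad \bar\vartheta\in L^\infty(\partial\Omega),\quad \operatorname{ess\,inf}\bar\vartheta>0,\\
\bar u\in W^{1,\infty}(\Omega),\quad \operatorname{div}\bar u=0,\quad \bar u\cdot n|_{\partial\Omega}=0 .
\end{gathered}\tag{2.3}
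$$

### 2.2 Weak formulation

We display the pressure as a separate function $P$ and put $\mathbb T=\mathbb S-\varrho u\otimes u-P\mathbb I$. Below, $\varphi\in C^1(\overline\Omega)$ and $\Phi\in C^1_c(\Omega;\mathbb R^2)$ are arbitrary.

- **Equation of continuity**
$$\int\varrho u\cdot\nabla\varphi=0,\qquad\int\varrho=M.\tag{2.4}$$

- **Momentum balance**
$$\int\mathbb T:\nabla\Phi=\int F\cdot\Phi,\qquad u|_{\partial\Omega}=\bar u|_{\partial\Omega}.\tag{2.5}$$

- **Total energy balance**
$$
\begin{aligned}
&\int\big[(\tfrac12\varrho|u|^2+\varrho e+P)u-\mathbb Su-\kappa\nabla\vartheta\big]\cdot\nabla\varphi+\int\mathbb T:\nabla(\varphi\bar u)\\
&\qquad+\int\varphi\big(Q+F\cdot(u-\bar u)\big)=L\int_{\partial\Omega}(\vartheta-\bar\vartheta)\varphi .
\end{aligned}\tag{2.6}
$$

- **Entropy inequality**, for $\varphi\ge0$:
$$\int\varphi\Big(\frac{\mathbb S:\nabla u+Q}{\vartheta}+\kappa|\nabla\log\vartheta|^2\Big)\le L\int_{\partial\Omega}\varphi\Big(1-\frac{\bar\vartheta}\vartheta\Big)+\int(\kappa\nabla\log\vartheta-\varrho su)\cdot\nabla\varphi .\tag{2.7}$$

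As in [8], a *weak solution* is a triple $(\varrho,u,\vartheta)$ satisfying (2.4)–(2.7) with $P=p(\varrho,\vartheta)$.

### 2.3 Existence of weak solutions

**Theorem 2.1.** *Assume (2.1)–(2.3) and $f=0$. For every $M\in(0,\bar\varrho|\Omega|)$, problem (1.1)–(1.2) has a weak solution in the class*

$$
\begin{gathered}
0\le\varrho<\bar\varrho\ \text{ a.e.},\qquad \vartheta>0\text{ in }\Omega,\qquad\log\vartheta\in W^{1,2}(\Omega),\\
u,\vartheta\in W^{1,q}(\Omega),\quad P\in L^q(\Omega)\quad\text{for all }q<2,\\
u\in W^{1,q}_{\rm loc}(\Omega),\quad\vartheta\in W^{2,q}_{\rm loc}(\Omega)\quad\text{for all }q<\infty .
\end{gathered}\tag{2.8}
$$

This is a special case of the next statement.

**Theorem 2.2.** *Assume (2.1)–(2.3), with $f$ arbitrary. For every $M\in(0,\bar\varrho|\Omega|)$ there is a solution $(\varrho,u,\vartheta,P)$ of (2.4)–(2.7) in the class (2.8) such that*

$$P=p(\varrho,\vartheta)\quad\text{a.e. outside }\{u=0,\ f\ne0\}.$$

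*Almost everywhere on $\{u=0,\ f\neq0\}$ there are densities $\varrho^-\le\varrho\le\varrho^+$ with $P=p(\varrho^-,\vartheta)=p(\varrho^+,\vartheta)$.*

Sections 3–7 prove Theorem 2.2.

## 3. Approximate system

For $\vartheta\ge0$ and $0<\delta\le1$ define

$$p^*(r,\vartheta)=\max_{0\le r'\le r}p(r',\vartheta),\qquad p^*_\delta(r,\vartheta)=\delta\log\Big(e^{p(r,\vartheta)/\delta}+\frac A\delta\int_0^re^{p(r',\vartheta)/\delta}dr'\Big).$$

Since $\partial_rp>-A$, the function $p_\delta^*$ is strictly increasing in $r$. It is analytic in $r$, vanishes at $r=0$, and satisfies

$$p\le p^*\le p_\delta^*\le\min\{p+Ar,\ p^*+\delta\log(1+A\bar\varrho/\delta)\},\qquad 0\le\partial_\vartheta p^*_\delta\le\pi(r).\tag{3.1}$$

Put

$$\zeta=\min\{1,|u|\}^\delta,\qquad p_\delta(r,\vartheta,u)=\zeta\,p(r,\vartheta)+(1-\zeta)\,p^*_\delta(r,\vartheta).$$

For $\delta=0$ put $\zeta=1$ and $p_0=p$. On $\{u\ne0\}$, these functions are continuous in all variables, including $\delta\in[0,1]$. Moreover,

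$$p\le p_\delta\le p+Ar,\qquad\partial_rp_\delta\ge-A\zeta .\tag{3.2}$$

Let $\sigma(r)=\int_{\varrho_M}^r\pi'(r')/r'\,dr'$. This is an increasing diffeomorphism of $(0,\bar\varrho)$ onto $\mathbb R$. We abbreviate $\sigma=\sigma(\varrho)$.

A *state* is an element $z=(\delta,\varrho,u,\vartheta,G)$ of $\mathcal X=\mathbb R\times W^{-1,2}(\Omega)\times L^1(\Omega;\mathbb R^4)$. A *penalty* is a Lipschitz function

$$h:\mathcal X\times\mathbb R^2\times\mathbb R\to[-H,H],\qquad H=A+\bar\varrho .$$

For $\varepsilon,\delta\in(0,1]$ and a penalty $h$, we solve

$$m=\varrho u-\varepsilon\nabla\sigma,\qquad\operatorname{div}m=0,\qquad m\cdot n|_{\partial\Omega}=0,\tag{3.3}$$

$$m\cdot\nabla u+\nabla P=\operatorname{div}\mathbb S+F,\tag{3.4}$$

$$c_vm\cdot\nabla\vartheta-\kappa\Delta\vartheta+\vartheta_+\pi(\varrho)\operatorname{div}u=\mathbb S:\nabla u+Q,\tag{3.5}$$

$$P=p_\delta(\varrho,\vartheta_+,u)+\zeta\varrho\,h(z,x,\varrho(x)),\qquad G=P-\nu\operatorname{div}u,\tag{3.6}$$

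together with (1.2). The function $\Pi=P-\vartheta_+\pi(\varrho)$ satisfies $|\Pi|\le(2A+H)\varrho$. The uniform bounds use nothing else about $h$ and $\delta$.

**Proposition 3.1.** *This problem has a weak solution with $\sigma,u,\vartheta\in W^{1,4}(\Omega)$.*

The proof is given in Section 4.4. We first record a renormalized form of (3.3).

**Lemma 3.2.** *Let $\beta$ be locally Lipschitz, nondecreasing and constant near $0$, and let $rb'(r)-b(r)=\beta(r)$. For $0<K\in C^1(\overline\Omega)$ and $0\le\varphi\in W^{1,4}(\Omega)$,*

$$\int\varphi\,\beta\operatorname{div}(Ku)\le\int Kb\,u\cdot\nabla\varphi+\varepsilon\int|\nabla\sigma|\Big(|b'||\nabla\varphi|+\varphi\beta'\frac{|\nabla K|}K\Big),\tag{3.7}$$

*where $b,b',\beta,\beta'$ are evaluated at $\varrho/K$.*

*Proof.* Test (3.3) with $\varphi b'(\varrho/K)$. Use the identity $\varrho\nabla[b'(\varrho/K)]=K\nabla[\beta(\varrho/K)]$ and integrate by parts, recalling that $u\cdot n=0$. Then discard the term $\varepsilon\varphi b''\nabla\sigma\cdot\nabla\varrho/K\ge0$. ∎

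Suppose instead that $\varrho\ge0$ is bounded, $u\in W^{1,4}_{\rm loc}$ and $\operatorname{div}(\varrho u)=0$. The DiPerna–Lions commutator lemma [9] gives

$$\operatorname{div}\big(Kb(\varrho/K)u\big)+\beta(\varrho/K)\operatorname{div}(Ku)=0\quad\text{in }\mathcal D'(\Omega)\tag{3.8}$$

for every $b\in C^1[0,\infty)$, with $\beta=rb'-b$.

## 4. Uniform bounds on approximate solutions

The bounds in Sections 4.1–4.3 are independent of $\varepsilon$, $\delta$ and $h$.

### 4.1 Entropy inequality

Testing (3.5) with $\vartheta_-$ shows that $\vartheta\ge0$. Next test with $\varphi/(\vartheta+\eta)$, where $\varphi\geq0$ and $\eta>0$. The choice $\varphi=1$ bounds $\|\nabla\log(\vartheta+\eta)\|_{L^2}$ and $\int_{\partial\Omega}(\vartheta+\eta)^{-1}$ independently of $\eta$, so $\log\vartheta\in W^{1,2}$. Letting $\eta\to0$ gives

$$
\begin{aligned}
\int\varphi\Big(\frac{\mathbb S:\nabla u+Q}{\vartheta}+\kappa|\nabla\log\vartheta|^2\Big)\le{}&L\int_{\partial\Omega}\varphi\Big(1-\frac{\bar\vartheta}\vartheta\Big)+\int\varphi\,\pi(\varrho)\operatorname{div}u\\
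&+\int(\kappa\nabla\log\vartheta-c_vm\log\vartheta)\cdot\nabla\varphi .
\end{aligned}\tag{4.1}
$$

Testing (3.3) with $\sigma$ gives $\int\pi(\varrho)\operatorname{div}u=-\varepsilon\int|\nabla\sigma|^2$. Hence

$$\int\Big(\frac{|\mathbb S|^2}\vartheta+|\nabla\log\vartheta|^2+\varepsilon|\nabla\sigma|^2\Big)+\int_{\partial\Omega}\frac1\vartheta\lesssim1.\tag{4.2}$$

### 4.2 Total energy and pressure

Let $\Theta=\int_{\partial\Omega}\vartheta$. Apply the Trudinger–Moser inequality to $\log\vartheta$ minus its boundary mean, and then Jensen's inequality on $\partial\Omega$. For all $q<\infty$ this gives

$$\|\vartheta\|_{L^q}\lesssim\Theta,\qquad\|\vartheta^{-1}\|_{L^q}\lesssim\int_{\partial\Omega}\vartheta^{-1}\lesssim1 .$$

By (4.2), Hölder's inequality and Korn's inequality for $u-\bar u$,

$$\|u\|_{W^{1,q}}\lesssim1+\Theta^{1/2}\qquad(q<2).$$

Since $m$ is the Helmholtz projection of $\varrho u$, we also have $\|m\|_{L^q}\lesssim\|u\|_{L^q}$ for $1<q<\infty$.

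Test (3.4) with $\varphi(u-\bar u)$ and (3.5) with $\varphi$. With $\mathbb T=\mathbb S-u\otimes m-P\mathbb I$, we obtain

$$
\begin{aligned}
&\int\big[(\tfrac12|u|^2+c_v\vartheta)m+Pu-\mathbb Su-\kappa\nabla\vartheta\big]\cdot\nabla\varphi+\int\mathbb T:\nabla(\varphi\bar u)\\
&\qquad+\int\varphi\big(\Pi\operatorname{div}u+Q+F\cdot(u-\bar u)\big)=L\int_{\partial\Omega}(\vartheta-\bar\vartheta)\varphi .
\end{aligned}\tag{4.3}
$$

Here $\bar u$ may be replaced by any solenoidal Lipschitz field $U$ with the same trace. As in [8], $\|U\|_{L^6}$ can be made arbitrarily small. Indeed, near each boundary component $\bar u$ has a stream function vanishing on that component. Cutting it off in a thin collar produces a uniformly bounded field supported in the collar.

Take $\varphi=1$ and use $-\int u\otimes m:\nabla U=\int(m\cdot\nabla u)\cdot U$. This gives

$$\Theta\le c(U)(1+\Theta^{1/2})+c\,\|U\|_{L^6}(1+\Theta),$$

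with $c$ independent of $U$. Thus $\Theta\lesssim1$, and

$$u,\vartheta\ \text{ are bounded in }W^{1,q}\ (q<2),\qquad m,\ \varepsilon\nabla\sigma,\ \vartheta^{\pm1}\ \text{ are bounded in }L^q\ (q<\infty).\tag{4.4}$$

By (4.2) and interpolation, $\varepsilon\nabla\sigma\to0$ in every $L^q$, $q<\infty$, as $\varepsilon\to0$.

Equation (3.4) and the Bogovskii operator bound $P$ minus its mean in $L^q$, $q<2$. The set $\{\varrho\le(\varrho_M+\bar\varrho)/2\}$ has measure bounded from below, and $|P|\lesssim1+\vartheta$ on it. This controls the mean of $P$. Therefore

$$P,\ G,\ \pi(\varrho)\ \text{ are bounded in }L^q(\Omega)\qquad(q<2).\tag{4.5}$$

### 4.3 Interior estimates

The divergence and the curl of (3.4) read

$$\Delta G=\operatorname{div}(F-m\cdot\nabla u),\qquad\mu\Delta\operatorname{curl}u=-\operatorname{curl}(F-m\cdot\nabla u).\tag{4.6}$$

Since $m\cdot\nabla u=\operatorname{div}(u\otimes m)$, both $G$ and $\operatorname{curl}u$ are bounded in $L^q_{\rm loc}$ for all $q<\infty$.

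Let $\pi_1=\max\{\pi,1\}$ and $0\le\chi\in C_c^\infty(\Omega)$. Apply (3.7) with $K=1$, $\beta=\pi_1^q$ and $\varphi=\chi^{q+1}$. Then $|b|+|b'|\lesssim\beta$. As $\nu\operatorname{div}u=\vartheta\pi(\varrho)+\Pi-G$, we get

$$\int\vartheta\,(\chi\pi_1(\varrho))^{q+1}\lesssim\int(\chi\pi_1(\varrho))^q\big(1+\vartheta+|G|+|u|+\varepsilon|\nabla\sigma|\big).$$

Young's inequality and the bound on $\vartheta^{-1}$ show that $\pi(\varrho)$ is bounded in every $L^q_{\rm loc}$. The same follows for $\operatorname{div}u$, and hence for $\nabla u$. Returning to (4.6) and (3.5), we obtain, for $\Omega'\Subset\Omega$ and $q<\infty$,

$$\|\pi(\varrho)\|_{L^q(\Omega')}+\|(u,G,\operatorname{curl}u)\|_{W^{1,q}(\Omega')}+\|\vartheta\|_{W^{2,q}(\Omega')}+\sup_{\Omega'}\vartheta^{-1}\le c(\Omega',q).\tag{4.7}$$

To bound the last term, note that (4.1) implies

$$-\kappa\Delta\log\vartheta\ge-c_vm\cdot\nabla\log\vartheta-\pi(\varrho)\operatorname{div}u .$$

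The right-hand side is bounded in $L^{3/2}_{\rm loc}$. So, locally, $\log\vartheta$ is the sum of a uniformly bounded function and a superharmonic function bounded in $L^1$.

### 4.4 Proof of Proposition 3.1

Given $(\sigma,u,\vartheta,G)\in W^{1,4}(\Omega;\mathbb R^4)\times L^1(\Omega)$, let $\varrho$ be the density corresponding to $\sigma$, and define $P$ by the first formula in (3.6). For $\tau\in[0,1]$, solve successively:

1. $\operatorname{div}m=0$ and $m\cdot n=0$, where $m=\tau\varrho u-\varepsilon\nabla\hat\sigma$. The additive constant in $\hat\sigma$ is fixed by requiring the corresponding density to have mass $M$.
2. $-\operatorname{div}\hat{\mathbb S}=\tau(F-\nabla P)-\operatorname{div}(u\otimes m)$, with $\hat u=\tau\bar u$ on $\partial\Omega$. Here $\hat{\mathbb S}$ is the viscous stress of $\hat u$.
3. $-\kappa\Delta\hat\vartheta=\hat{\mathbb S}:\nabla\hat u+\tau Q-\tau\vartheta_+\pi(\varrho)\operatorname{div}\hat u-c_v\operatorname{div}(\vartheta m)$, with the boundary condition in (1.2).
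4. $\hat G=\tau(P-\nu\operatorname{div}\hat u)$.

On bounded sets, $\varrho,u,\vartheta$ and $P$ range over precompact subsets of $C(\overline\Omega)$. Linear elliptic theory shows that the resulting map is continuous and compact. It is constant for $\tau=0$.

The proofs of (4.2) and (4.4) apply to its fixed points, uniformly in $\tau$. The function $\sigma$ vanishes somewhere, so for fixed $\varepsilon$ it is bounded in $W^{1,4}$. Hence $\varrho$ stays in a compact subinterval of $(0,\bar\varrho)$, and $P$ is bounded in $L^4$. Steps 2–4 then bound $u,\vartheta$ in $W^{1,4}$ and $G$ in $L^4$. The Leray–Schauder theorem gives a fixed point for $\tau=1$. ∎

## 5. Selection of the density along streamlines

Fix smooth domains $\Omega_j\Subset\Omega$ exhausting $\Omega$. Let $\mathcal B\subset\mathcal X$ consist of the states with $0\le\delta\le1$, $0\le\varrho\le\bar\varrho$ and

$$\|u\|_{W^{1,3/2}}+\|(\vartheta,G)\|_{L^{3/2}}\le C_0,\qquad\|(u,\vartheta,G)\|_{W^{1,4}(\Omega_j)}\le C_j,\qquad\vartheta\ge C_j^{-1}\text{ on }\Omega_j .$$

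By Section 4, the constants can be chosen so that $\mathcal B$ contains all approximate solutions, for all penalties. The set $\mathcal B$ is compact. Convergence in $\mathcal B$ implies weak-$*$ convergence of $\varrho$, convergence of $u$ in $L^4(\Omega)$, and locally uniform convergence of $(u,\vartheta,G)$.

Let $\mathcal K$ be the compact set of $z\in\mathcal B$ that satisfy (2.4). For $z\in\mathcal K$, there is a unique compactly supported $\psi_z\in W^{1,4}(\mathbb R^2)$ with

$$\nabla^\perp\psi_z=\varrho u\,1_\Omega .$$

It is locally Lipschitz in $\Omega$ and takes finitely many values on $\partial\Omega$. The map $z\mapsto\psi_z$ is continuous in the uniform norm.

### 5.1 Closed streamlines

Call $c$ a *regular value* of $z\in\mathcal K$ if $c\notin\psi_z(\partial\Omega)$ and the set $\{\psi_z=c\}$ has empty interior and contains no zero of $u$. Put

$$\mathcal R=\{(z,x)\in\mathcal K\times\Omega:\ \psi_z(x)\text{ is a regular value of }z\}.$$

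**Lemma 5.1.**

1. *For each $z\in\mathcal K$, almost every $c$ is regular.*
2. *A regular level set is a finite union of disjoint periodic orbits of $\dot\gamma=u(\gamma)$. The integral curve through each of its points is unique.*
3. *Let $(z_n,x_n)\to(z,x)$ in $\mathcal R$, and let $\gamma_n,\gamma$ be the orbits starting at $x_n,x$. Then $\gamma_n\to\gamma$ locally uniformly. If $T$ is a period of $\gamma$, there are periods $T_n$ of $\gamma_n$ with $T_n\to T$.*

*Proof.* (1) Only countably many level sets have interior points. To treat the zeros of $u$, we use the covering argument from the Sobolev version of Sard's theorem, cf. [13]. Let $Z'\subset\Omega$ be a compact subset of $\{u=0\}$. For a small square $D$ meeting $Z'$, Morrey's inequality gives

$$|\psi_z(D)|\lesssim|D|^{1/2}\sup_D|u|\lesssim|D|^{3/4}\|\nabla u\|_{L^4(D)} .$$

Sum over the dyadic squares of one generation that meet $Z'$, and refine. This yields $|\psi_z(Z')|\lesssim\|\nabla u\|_{L^4(Z')}=0$.

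(2) On any segment $[x,x']\subset\Omega$,

$$|\psi_z(x')-\psi_z(x)|\le\bar\varrho\max_{[x,x']}|u^\perp\cdot(x'-x)| .$$

Hence $\psi_z$ has derivative zero along every integral curve of $u$.

Near a point of a regular level set $\{\psi_z=c\}$, rotate coordinates so that $u_1>0$ in an open rectangle. There $\psi_z$ is monotone in $x_2$, and integral curves are graphs over $x_1$. If the level set met a vertical segment twice, it would contain the region between two short integral curves through those points. Thus

$$\text{the level set meets each vertical segment of the rectangle at most once.}\tag{5.1}$$

Locally it therefore coincides with one integral curve. It is a compact one-dimensional $C^1$ manifold on which $u\neq0$, which proves (2).

(3) The curves $\gamma_n$ stay in a compact subset of $\Omega$, because $\psi_{z_n}\to\psi_z$ uniformly. They converge to $\gamma$ by the Arzelà–Ascoli theorem and uniqueness. In a rectangle around $x$ as above, $\gamma_n$ crosses the vertical segment through $x_n$ at a time $T_n\to T$. By (5.1) for $z_n$, we have $\gamma_n(T_n)=x_n$. ∎

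### 5.2 Periodic densities

Let $\mathcal O$ be the set of triples $o=(z,T,\gamma)$, where $z\in\mathcal K$ and $\gamma:\mathbb R\to\Omega$ is a $T$-periodic integral curve of $u$ on which $u\ne0$. We use locally uniform convergence for $\gamma$. The space $\mathcal O$ is the union of the compact sets defined by

$$1/j\le T\le j,\qquad |u(\gamma)|\ge1/j,\qquad\operatorname{dist}(\gamma,\partial\Omega)\ge1/j .$$

For $o\in\mathcal O$, write $G(t)$, $\zeta(t)>0$ and $p_\delta(t,r)$ for the values along $\gamma$. Consider

$$\nu\dot a=a\big(G(t)-p_\delta(t,a)+\Lambda\zeta(t)a\big),\qquad 0<a<\bar\varrho .\tag{5.2}$$

A *leaf* is a $T$-periodic solution of (5.2) for some $\Lambda\in\mathbb R$.

**Lemma 5.2.** *Exactly one leaf passes through each point of $\mathbb R\times(0,\bar\varrho)$. For every $y\in\mathbb R$, there is exactly one leaf $a_y$ with $\max\sigma(a_y)=y$, and $a_y$ increases strictly with $y$. The leaf $a_y$ and its parameter $\Lambda(y)=\Lambda(o,y)$ depend continuously on $(o,y)$. Moreover, $\Lambda(y)\to\infty$ as $y\to\infty$, and $\Lambda(o,\cdot)$ has at most countably many zeros.*

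*Proof.* The solution with $a(t_0)=r$ stays in $(0,\bar\varrho)$ for $t\geq t_0$. The value $a(t_0+T)$ is continuous and strictly increasing in $\Lambda$. For large $|\Lambda|$, the right-hand side of (5.2) at $a=r$ has the sign of $\Lambda$ for all $t$, and then so does $a(t_0+T)-r$. Thus exactly one $\Lambda$ closes the orbit. It is locally bounded in $(o,r)$ and hence, by uniqueness, continuous.

Distinct leaves are therefore disjoint and ordered. They fill the strip, so they decrease to $0$ as $a(0)\to0$, uniformly by Dini's theorem. Consequently, $a(0)\mapsto\max\sigma(a)$ is an increasing homeomorphism of $(0,\bar\varrho)$ onto $\mathbb R$. It depends continuously on $o$, and so does its inverse.

Evaluating (5.2) at a maximum point of $a_y$ shows that $\Lambda(y)\to\infty$ as $y\to\infty$. Finally, the zeros of $\Lambda$ correspond to the fixed points of the time-$T$ map of (5.2) with $\Lambda=0$. The equation is analytic in $a$, locally uniformly in $t$, so this map is analytic on $(0,\bar\varrho)$. It is not the identity, and hence its fixed points are isolated. ∎

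By uniqueness, $\Lambda(o,\cdot)$ does not change if $\gamma$ is shifted in time or $T$ is replaced by another period. Dividing (5.2) by $a_y$ and integrating gives

$$\Lambda(y)\int_0^T\zeta a_y\,dt=\int_0^Tp_\delta(t,a_y)\,dt-T\bar G,\qquad\bar G:=\frac1T\int_0^TG\,dt .\tag{5.3}$$

Set

$$\ell(o)=\min\Big\{1,\ \tfrac12\pi'(0)\min_\gamma\vartheta\Big\},\qquad N(o,y)=\min\Big\{1,\ \ell(o)^{-1}\sup_{y'\le y}\Lambda(o,y')\Big\}.$$

There are two cases.

- If $\bar G>0$, then (5.3) shows that $\Lambda(y)\to-\infty$ as $y\to-\infty$, uniformly near $o$.
- If $\bar G\le0$, we use $p_\delta(t,r)\ge\frac32\ell r$ for small $r$. It gives $\Lambda(y)\ge\frac32\ell$ for all sufficiently negative $y$. Hence $N=1$ near $(o,y)$, for every $y$.

In both cases $N$ is continuous at $(o,y)$.

### 5.3 Bisection

For $\xi\in J=[\frac14,\frac34]$, define the continuous function

$$E(o,\xi,y)=\max\{\Lambda(o,y),\ N(o,y)-1+\xi\}.$$

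Fix an enumeration $d_1,d_2,\dots$ of $\mathbb Q$, and start from the interval $(-\infty,\infty)$. At step $i$, do nothing unless $y_i=\xi+d_i$ lies in the current open interval. If it does, make $y_i$ the new right endpoint when $E(o,\xi,y_i)>0$, and the new left endpoint otherwise.

The intervals shrink to a point $y_*=y_*(o,\xi)\in[-\infty,\infty)$. We put $a_{-\infty}=0$.

**Lemma 5.3.** *If $\bar G\le0$, then $y_*=-\infty$. If $\bar G>0$, then $y_*$ is finite and $\Lambda(y_*)=0$. In both cases,*

$$\Lambda(y)\le1\ \text{ for }y<y_*,\qquad\Lambda(y)\ge-A\ \text{ for }y>y_* .\tag{5.4}$$

*Proof.* If $\bar G\le0$, then $E\ge\xi>0$ everywhere. If $\bar G>0$, then $E<0$ near $-\infty$ and $E>0$ near $\infty$. So $y_*$ is finite and $E(o,\xi,y_*)=0$. In particular, $\Lambda(y_*)\le0$ and $N(o,y_*)\le1-\xi$, which gives the first bound in (5.4).

If $\Lambda(y_*)<0$, these two inequalities would persist slightly to the right of $y_*$. This is impossible, because $E>0$ at the right endpoints.

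For $y>y_*$, we have $T\bar G\le\int_0^Tp_\delta(t,a_{y_*})\,dt$ in both cases. Hence (5.3) and (3.2) give

$$\Lambda(y)\int_0^T\zeta a_y\,dt\ge-A\int_0^T\zeta(a_y-a_{y_*})\,dt\ge-A\int_0^T\zeta a_y\,dt .\qquad∎$$

Call $(o,\xi)$ *resonant* if $E(o,\xi,\xi+d)=0$ for some $d\in\mathbb Q$. At a non-resonant pair, any finite number of bisection decisions is unchanged under small perturbations. Therefore

$$y_*\text{ is continuous at every non-resonant pair.}\tag{5.5}$$

For fixed $o$, only countably many $\xi$ are resonant. Indeed, $\Lambda(o,\cdot)$ has countably many zeros, and $\xi\mapsto N(o,\xi+d)+\xi$ is strictly increasing.

We now let $\xi$ depend on the value of the stream function. Let $I$ be a compact interval containing the ranges of all $\psi_z$.

**Lemma 5.4.** *Let $\mathcal F\subset\mathcal K\times I\times J$ be a countable union of compact sets. Suppose that each section $\mathcal F_z\subset I\times J$ has planar measure zero. Then there is $\xi\in C(I;J)$ such that*

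$$|\{c:\ (c,\xi(c))\in\mathcal F_z\}|=0\qquad\text{for every }z\in\mathcal K .$$

*Proof.* By Baire's theorem, it suffices to show that, for compact $\mathcal F$ and $\eta>0$, the set

$$\mathcal U=\Big\{\xi\in C(I;J):\ \sup_z|\{c:(c,\xi(c))\in\mathcal F_z\}|<\eta\Big\}$$

is open and dense. The measure in this formula is upper semicontinuous in $(z,\xi)$ by Fatou's lemma. Since $\mathcal K$ is compact, $\mathcal U$ is open.

For density, let $\xi$ take values in the interior of $J$, and put $\xi_n(c)=\xi(c)+\tau\sin nc$ with $\tau>0$ small. The images of Lebesgue measure under $c\mapsto(c,\xi_n(c))$ converge weakly to an absolutely continuous measure $\mathfrak n$ on $I\times J$.

Suppose that no $\xi_n$ lies in $\mathcal U$. Choose $z_n$ for which the corresponding measure is at least $\eta/2$, and pass to a subsequence with $z_n\to z$. Every closed neighbourhood of $\mathcal F_z$ contains $\mathcal F_{z_n}$ for large $n$, and so has $\mathfrak n$-measure at least $\eta/2$. Thus $\mathfrak n(\mathcal F_z)\ge\eta/2$, a contradiction. ∎

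Apply the lemma to

$$\mathcal F=\{(z,\psi_z(\gamma(0)),\xi):\ o=(z,T,\gamma)\in\mathcal O,\ (o,\xi)\text{ resonant}\}.$$

This is a countable union of compact sets. For each $z$ and each regular $c$, the level set has finitely many orbits, so the section of $\mathcal F$ at $(z,c)$ is countable. Thus $|\mathcal F_z|=0$ by Fubini's theorem. We fix the resulting function $\xi(\cdot)$ for the rest of the paper.

For $(z,x)\in\mathcal R$, let $o$ be the orbit with $\gamma(0)=x$. Define the *selected density*

$$\mathsf a(z,x)=a_{y_*}(0),\qquad y_*=y_*\big(o,\xi(\psi_z(x))\big).$$

Then $\mathsf a(z,\gamma(t))=a_{y_*}(t)$. Call the pair $(z,x)$, and its orbit, *good* if $(o,\xi(\psi_z(x)))$ is non-resonant.

**Proposition 5.5.** *The function $\mathsf a:\mathcal R\to[0,\bar\varrho)$ is continuous at every good pair. For every $z\in\mathcal K$, the pair $(z,x)$ is good for almost every $x\in\{\varrho u\ne0\}$.*

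*Proof.* Continuity follows from Lemma 5.1(3), Lemma 5.2 and (5.5). By Lemmas 5.1(1) and 5.4, the values $\psi_z(x)$ at points that are not good form a null set. By the coarea formula, $\nabla\psi_z=0$ almost everywhere on the preimage of a null set. ∎

### 5.4 The penalty

For $(z,x,r)\in\mathcal D=\mathcal R\times(0,\bar\varrho)$, let $\Lambda$ be the parameter of the leaf that takes the value $r$ at $x$. With $\mathsf a=\mathsf a(z,x)$, define

$$h_0(z,x,r)=\begin{cases}r-\mathsf a-\Lambda_+,&r\le\mathsf a,\\ r-\mathsf a+\Lambda_-,&r\ge\mathsf a.\end{cases}$$

At $r=\mathsf a$ we have $\Lambda=0$, so both expressions vanish. By (5.4), $|h_0|\le H$. The function $h_0$ is continuous at $(z,x,r)$ whenever $(z,x)$ is good, and

$$\Lambda+h_0(z,x,r)\ \text{ has the sign of }\ r-\mathsf a(z,x).\tag{5.6}$$

For $w\in\mathcal X\times\mathbb R^2\times\mathbb R$, put

$$h_\varepsilon(w)=\inf_{w'\in\mathcal D}\Big\{h_0(w')+\frac{\|w-w'\|-\operatorname{dist}(w,\mathcal D)}\varepsilon\Big\},$$

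with $h_\varepsilon=0$ if $\mathcal D$ is empty. This function is Lipschitz and $|h_\varepsilon|\le H$, so it is a penalty. Only points with $\|w-w'\|\le\operatorname{dist}(w,\mathcal D)+3H\varepsilon$ matter in the infimum. Hence

$$h_{\varepsilon_n}(w_n)\to h_0(z,x,r)\quad\text{if }\varepsilon_n\to0,\ \ w_n\to(z,x,r)\in\mathcal D,\ \ (z,x)\text{ is good}.\tag{5.7}$$

## 6. Limit $\varepsilon\to0$

Fix $\delta>0$, let $\varepsilon_n\to0$, and let $z_n$ solve the approximate system with $h=h_{\varepsilon_n}$. We pass to subsequences without relabelling. Then $z_n\to z\in\mathcal K$. Put

$$Z=\{u=0\},\qquad W=\{\varrho u\ne0\}.$$

The images of Lebesgue measure under $x\mapsto(x,\varrho_n(x))$ converge weakly to a measure $\mathfrak m$ on $\overline\Omega\times[0,\bar\varrho]$. Let $\Sigma$ be its support.

### 6.1 Barriers

Let $\Gamma=\gamma(\mathbb R)$ be a good orbit of $z$, with minimal period $T$. Write $P_n(x)=\mathcal P_n(x,\varrho_n(x))$, where $\mathcal P_n(x,r)$ is given by (3.6) with $r$ in place of $\varrho_n(x)$. By (5.7),

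$$\mathcal P_n(x_n,r_n)\to\mathcal P(x,r)\quad\text{whenever }(x_n,r_n)\to(x,r)\in\Gamma\times[0,\bar\varrho].\tag{6.1}$$

Here $\mathcal P=p_\delta+\zeta rh_0$ for $0<r<\bar\varrho$, while $\mathcal P(x,0)=0$ and $\mathcal P(x,\bar\varrho)=\infty$. The function $\mathcal P$ is continuous with values in $(-\infty,\infty]$. Put

$$\Sigma_\gamma=\{(t,r):\ (\gamma(t),r)\in\Sigma\}.$$

**Lemma 6.1.** *Let $k:\mathbb R\to(0,\bar\varrho)$ be $T$-periodic and $C^1$, and set*

$$B(t,r)=\nu\dot k(t)/k(t)+\mathcal P(\gamma(t),r)-G(t).$$

*If $B<0$ on $\Sigma_\gamma\cap\{r\le k(t)\}$, then this set is empty. If $B>0$ on $\Sigma_\gamma\cap\{r\ge k(t)\}$, then this set is empty.*

*Proof.* Consider the first assertion. Extend $k$ from $\Gamma$ to a $C^1$ function on $\overline\Omega$ with values in $(0,\bar\varrho)$, and add a small positive constant to obtain $K$. By compactness,

$$\nu u\cdot\nabla\log K+\mathcal P-G<0\quad\text{on }\Sigma\cap\{x\in\Gamma,\ r\le K(x)\}.$$

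By (6.1), there are an open neighbourhood $O$ of this set and $\eta>0$ such that, for large $n$,

$$\nu u_n\cdot\nabla\log K+\mathcal P_n-G_n\le-\eta\quad\text{on }O .$$

Let $c$ be the value of $\psi_z$ on $\Gamma$. Choose an open neighbourhood $V\Subset\Omega$ of $\Gamma$ so small that

$$\overline V\cap\{\psi_z=c\}=\Gamma,\qquad\Sigma\cap\{x\in\overline V,\ r\le K(x)\}\subset O .$$

The compact set $\{x\in\overline V,\ r\le K(x)\}\setminus O$ does not meet $\Sigma$. Since $\nu\operatorname{div}u_n=P_n-G_n$, it follows that

$$\nu\operatorname{div}(Ku_n)\le-\eta K\quad\text{on }V\cap\{\varrho_n\le K\},\tag{6.2}$$

outside a set whose measure tends to zero.

Let $\varphi=(\eta'-|\psi_z-c|)_+1_V$. For small $\eta'>0$, this function is Lipschitz, compactly supported in $V$ and positive on $\Gamma$. It satisfies $u\cdot\nabla\varphi=0$.

Apply (3.7) with this $\varphi$, and with $\beta<0$ on $[0,1)$ and $\beta=0$ on $[1,\infty)$. The right-hand side tends to zero, because $u_n\to u$ uniformly on $V$ and $\varepsilon_n\nabla\sigma_n\to0$ in $L^1$. The exceptional set in (6.2) contributes $o(1)$ to the left-hand side, by (4.7). Therefore

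$$\int\varphi\,|\beta(\varrho_n/K)|\to0 .$$

So $\Sigma$ misses the relatively open set $\{\varphi>0,\ r<K\}$, which proves the first assertion.

For the second, subtract a small constant when defining $K$, reverse the inequalities, and take $\beta=0$ on $[0,1]$ and $\beta>0$ on $(1,\infty)$. ∎

If $\bar G>0$, we may take

$$k(t)=\eta\exp\Big(\nu^{-1}\int_0^t(G-\bar G)\,dt'\Big).$$

Then $B=\mathcal P-\bar G$, which is negative for $r\le k(t)$ when $\eta$ is small. Thus

$$\bar G>0\quad\Longrightarrow\quad\Sigma_\gamma\text{ does not meet }\{r=0\}.\tag{6.3}$$

A constant $k$ close to $\bar\varrho$ shows in the same way that $\Sigma_\gamma$ does not meet $\{r=\bar\varrho\}$.

### 6.2 Strong convergence of approximate densities

**The moving fluid.** We claim that $\Sigma_\gamma$ lies in the graph of $a_{y_*}$.

Suppose it has a point below this graph. Then $\bar G>0$. By (6.3) and compactness, there is a smallest $y<y_*$ such that $\Sigma_\gamma$ meets the leaf $a_y$. Take $k=a_y$. Every point of $\Sigma_\gamma\cap\{r\le k\}$ lies on this leaf, and there (5.2) and (5.6) give

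$$B=\zeta\,a_y\,\big(\Lambda(y)+h_0\big)<0 .$$

This contradicts Lemma 6.1. A point above the graph is excluded in the same way, using the highest leaf that meets $\Sigma_\gamma$. This proves the claim.

By Proposition 5.5, the fibre of $\Sigma$ over almost every $x\in W$ is the single point $\mathsf a(z,x)$. The Young measure of $\varrho_n$ is therefore a Dirac mass on $W$. Hence $\varrho_n\to\varrho$ in measure on $W$, and

$$(z,x)\in\mathcal R\quad\text{and}\quad\varrho(x)=\mathsf a(z,x)\qquad\text{for a.e. }x\in W.\tag{6.4}$$

On $\{\varrho=0\}$, the convergence is strong because $\varrho_n\ge0$.

**The fluid at rest.** For $\chi\in C_c^\infty(\Omega)$, put $\varphi_\eta=\chi(1-|u|/\eta)_+$. As $\eta\to0$,

$$\varphi_\eta\to\chi1_Z\ \text{ in }L^2,\qquad\int|u||\nabla\varphi_\eta|\le\eta\int|\nabla\chi|+\int_{\{0<|u|<\eta\}}|\chi||\nabla u|\to0 .\tag{6.5}$$

Take $\chi\ge0$ and use (3.7) with $K=1$, $\varphi=\varphi_\eta$ and $\beta(r)=\max\{r,\eta'\}$. Letting $n\to\infty$, then $\eta\to0$, then $\eta'\to0$ gives

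$$\limsup_{n\to\infty}\int_Z\chi\varrho_n\operatorname{div}u_n\le0 .$$

On $Z$ we have $\operatorname{div}u_n\rightharpoonup0$, and $\zeta_n\to0$ locally uniformly. By (3.1) and (4.7),

$$\nu\operatorname{div}u_n=p^*_\delta(\varrho_n,\vartheta)-G+o(1)\quad\text{in }L^2(Z\cap\operatorname{supp}\chi).$$

In particular $G\ge0$ a.e. on $Z$, so $G=p^*_\delta(r_0,\vartheta)$ there for a unique function $r_0$. It follows that

$$\limsup_{n\to\infty}\int_Z\chi(\varrho_n-r_0)\big(p_\delta^*(\varrho_n,\vartheta)-p_\delta^*(r_0,\vartheta)\big)\le0 .$$

Strict monotonicity of $p^*_\delta$ gives $\varrho_n\to r_0=\varrho$ in measure on $Z$.

We may now assume that $\varrho_n\to\varrho$ a.e. in $\Omega$. By (4.5) and Fatou's lemma, $\varrho<\bar\varrho$ a.e. The penalty term in (3.6) tends to zero almost everywhere:

- on $W$, by (5.7), (6.4) and $h_0(z,x,\mathsf a)=0$;
- on $\{\varrho=0\}$, because of the factor $\varrho_n$;
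- on $Z$, because of the factor $\zeta_n$.

Thus $P_n\to P=p_\delta(\varrho,\vartheta,u)$ a.e., and consequently $\operatorname{div}u_n\to\operatorname{div}u$ a.e.

### 6.3 Convergence and the limit system

Besides the uniform bounds, the passage to the limit uses only

$$\varrho_n\to\varrho\ \text{ a.e. in }\Omega\setminus Z,\qquad\operatorname{div}u_n\to\operatorname{div}u\ \text{ a.e. in }\Omega .\tag{6.6}$$

Indeed, $G_n$ and $\operatorname{curl}u_n$ converge locally uniformly by (4.7). So $P_n$ and $\nabla u_n$ converge strongly in every $L^q_{\rm loc}$, and hence in $L^q(\Omega)$ for $q<2$. All remaining nonlinear functions of $\varrho_n$ are multiplied by $u_n$ or $\operatorname{div}u_n$, which tend to zero on $Z$. We obtain (2.4), (2.5), and (4.3) with $m=\varrho u$ and $\Pi=P-\vartheta\pi(\varrho)$.

For the entropy inequality, let $b_0(r)=r\int_{\varrho_M}^r\pi(r')/r'^2\,dr'$, so that $\varrho s=c_v\varrho\log\vartheta-b_0(\varrho)$. Let $b_\eta$ equal $b_0$ on $\{\pi\ge\eta\}$ and be its tangent line below that set. Then

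$$rb_\eta'-b_\eta=\max\{\pi,\eta\},\qquad |b_\eta|+|b'_\eta|\le c(\eta)(1+\pi),$$

and $b_\eta-b_0\to0$ uniformly as $\eta\to0$. By (3.7),

$$\int\varphi\,\pi(\varrho_n)\operatorname{div}u_n\le\int b_\eta(\varrho_n)u_n\cdot\nabla\varphi+c\eta+o(1).$$

Insert this in (4.1), and let $n\to\infty$ and then $\eta\to0$. Compactness of the trace, weak lower semicontinuity and Fatou's lemma yield (2.7).

For each $\delta\in(0,1]$, we have thus found $z_\delta\in\mathcal K$ with $P=p_\delta(\varrho,\vartheta,u)$ and $G=P-\nu\operatorname{div}u$. It satisfies (2.4), (2.5), (2.7), (4.3), the selection property (6.4), and the bounds of Section 4.

## 7. Limit $\delta\to0$

Let $\delta_n\to0$ and $z_n=z_{\delta_n}\to z\in\mathcal K$. Define $Z$, $W$ and $\Sigma$ as before.

### 7.1 The moving fluid

Let $\Gamma$ be a good orbit of $z$, and let $(x,r)\in\Sigma$ with $x\in\Gamma$ and $r>0$. There are points $x_n\to x$ with $\varrho_n(x_n)\to r$, and they can be chosen outside any given null set. Since $u_n(x_n)\ne0$ for large $n$, property (6.4) and Proposition 5.5 give

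$$r=\lim\mathsf a(z_n,x_n)=\mathsf a(z,x).$$

It remains to exclude $r=0$ when $\mathsf a(z,x)>0$, that is, when $\bar G>0$. Relation (6.1) now holds with $\mathcal P_n=p_{\delta_n}$ and $\mathcal P=p$. So Lemma 6.1 and (6.3) remain valid, with (3.8) used in place of (3.7).

The fibre of $\Sigma$ over almost every point of $W$ is therefore again a single point. Hence we may assume that $\varrho_n\to\varrho$ a.e. in $\Omega\setminus Z$.

### 7.2 The fluid at rest

The densities may oscillate on $Z$. We show that the pressures converge strongly nevertheless.

Let $\beta\in C^1$ be constant near $0$, and let $j\in\{0,1\}$. Test (3.8), for $K=1$, with $\varphi_\eta\zeta_{n,\tau}^j$, where

$$\zeta_{n,\tau}=\min\{1,\max\{|u_n|,\tau\}\}^{\delta_n},\qquad|u_n\cdot\nabla\zeta_{n,\tau}|\le\delta_n|\nabla u_n| .$$

Let $\tau\to0$, then $n\to\infty$, then $\eta\to0$. By (6.5),

$$\int_Z\chi\,\zeta_n^j\,\beta(\varrho_n)\operatorname{div}u_n\to0\qquad\text{for all }\chi\in C^\infty_c(\Omega).\tag{7.1}$$

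By uniform approximation, (7.1) extends to continuous functions $\beta(x,r)$ on $\Omega\times[0,\bar\varrho]$. By truncation and (4.7), it also holds for $\beta=p(r,\vartheta(x))$ and $\beta=p^*(r,\vartheta(x))$.

According to (3.1),

$$P_n=\zeta_np(\varrho_n,\vartheta)+(1-\zeta_n)p^*(\varrho_n,\vartheta)+o(1)\quad\text{in }L^2_{\rm loc}.$$

Since $G_n\to G$ locally uniformly, we conclude that

$$\nu\int_Z\chi|\operatorname{div}u_n|^2=\int_Z\chi(P_n-G_n)\operatorname{div}u_n\to0 .$$

Thus (6.6) holds along a subsequence. Moreover, $P_n\to P$ a.e., where $P=p(\varrho,\vartheta)$ outside $Z$ and $P=G$ on $Z$.

Fix $x\in Z$ with $P_n(x)\to G(x)$, and recall that $p(\varrho_n,\vartheta_n)\le P_n\le p^*_{\delta_n}(\varrho_n,\vartheta_n)$. Every cluster point $r$ of $\varrho_n(x)$ therefore satisfies $r<\bar\varrho$ and

$$p(r,\vartheta(x))\le G(x)\le p^*(r,\vartheta(x)).$$

By the intermediate value theorem, the equation $p(\cdot,\vartheta(x))=G(x)$ has a root in $[0,r]$ and a root in $[r,\bar\varrho)$. Let $\varrho^-(x)$ and $\varrho^+(x)$ be its smallest and largest roots. These functions are semicontinuous where defined, hence measurable. All cluster points lie between them, so the weak limit satisfies

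$$\varrho^-\le\varrho\le\varrho^+<\bar\varrho,\qquad p(\varrho^\pm,\vartheta)=P\qquad\text{a.e. on }Z.\tag{7.2}$$

### 7.3 Convergence

As in Section 6.3, the limit satisfies (2.4), (2.5), (2.7), (2.8) and (4.3). In (4.3) we now have $\Pi\operatorname{div}u=p_c(\varrho)\operatorname{div}u$, since $\operatorname{div}u=0$ a.e. on $Z$.

Apply (3.8) with $K=1$ and $b(r)=r\int_0^rp_c(r')/r'^2\,dr'$. Use the test function $\varphi\min\{1,d/\eta\}$, where $d=\operatorname{dist}(\cdot,\partial\Omega)$. Since $u\cdot\nabla d$ has zero trace, Hardy's inequality allows us to let $\eta\to0$. This gives

$$\int\varphi\,p_c(\varrho)\operatorname{div}u=\int\varrho(e-c_v\vartheta)u\cdot\nabla\varphi\qquad\text{for all }\varphi\in C^1(\overline\Omega).$$

Thus (4.3) becomes (2.6).

Finally, let $Z_0=Z\cap\{f=0\}$. Redefine the density to be $\varrho^+$ on $Z_0\cap\{x_1<t\}$ and $\varrho^-$ on the rest of $Z_0$. By (7.2) and continuity in $t$, we can choose $t$ so that the total mass remains $M$.

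Apart from the mass constraint, the density enters (2.4)–(2.7) only in terms that carry a factor $u$ or $f$. These relations are therefore unaffected. Now $P=p(\varrho,\vartheta)$ also on $Z_0$. This proves Theorem 2.2, and with it Theorem 2.1. ∎

## 8. Concluding remarks

The argument also solves the barotropic problem.

**Theorem 8.1.** *Let $p$ be real analytic on $[0,\bar\varrho)$, with $p(0)=0$, $p'(0)>0$, $\inf p'>-\infty$ and $p(r)\to\infty$ as $r\to\bar\varrho$. Let $f=0$, and let $g,\bar u$ satisfy (2.3). For every $M\in(0,\bar\varrho|\Omega|)$, there are $0\le\varrho<\bar\varrho$ and $u\in W^{1,2}(\Omega)$ solving (2.4)–(2.5) with $P=p(\varrho)\in L^2(\Omega)$. For general $f\in L^\infty(\Omega)$, the same holds with the exception described in Theorem 2.2.*

*Proof.* Write $p=\pi+p_c$ with $p_c(r)=-Cr^2$. For large $C$, (2.2) holds. Set $\vartheta\equiv1$ and omit (3.5). Testing (3.4) with $u-U$ and (3.3) with $\sigma$ gives

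$$\int\mathbb S:\nabla u+\varepsilon\int|\nabla\sigma|^2=\int\big(\Pi\operatorname{div}u+\mathbb S:\nabla U+(m\cdot\nabla u)\cdot U+F\cdot(u-U)\big).$$

For small $\|U\|_{L^6}$, this bounds $u$ in $W^{1,2}$ and $\sqrt\varepsilon\nabla\sigma$ in $L^2$. The argument for (4.5) then bounds $P$ in $L^2$. Sections 4.3–7 apply with the statements about the temperature, energy and entropy omitted. ∎

We do not know whether the static mixture in Theorem 2.2 can always be avoided when $f\ne0$, for instance under gravity. The rearrangement in Section 7.3 would then change the force $\varrho f$.

The selection rule is a device for proving existence. We do not claim that the resulting flows are dynamically stable, or that their interfaces obey Maxwell's rule. Analyticity serves to isolate the periodic solutions in Lemma 5.2. Constant viscosities are used in (4.6), and the temperature dependent coefficients of [8] are not treated here.

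The closed streamlines of Lemma 5.1 are specific to the plane. In three dimensions, the steady problem with non-monotone pressure remains open.
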